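# The Baer splitting problem for commutative rings: undecidability in general and a solution for Noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A module $B$ is *Baer* if $\operatorname{Ext}^1(B,T)=0$ for every torsion module $T$. Over a domain, every Baer module is projective. We show that with zero divisors this assertion is undecidable: there is a semihereditary Bézout ring for which it is independent of ZFC + GCH. In contrast, we determine in ZFC all Baer modules over every commutative Noetherian ring, for every hereditary torsion theory. We also solve the problem for countable rings whose total quotient ring is von Neumann regular.

## 1. Introduction

Rings are commutative with identity. An element is *regular* if it is not a zero divisor, and a module is *torsion* if each of its elements is killed by a regular element. A ring has *Baer splitting* if all its Baer modules are projective. We write $Q(R)$ for the total quotient ring.

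### Previous results

Griffith [Gr] solved Baer's problem of 1936 by proving Baer splitting for $\mathbb Z$. Kaplansky's question for arbitrary domains was answered by Angeleri Hügel, Bazzoni and Herbera [ABH], using the reduction of Eklof, Fuchs and Shelah [EFS]. The theorem extends to rings with $Q(R)$ semisimple ([GT, Theorem 14.39], [ZK]).

Zhang and Kim [ZK] conjectured that these are the only rings with Baer splitting. They also raised the characterization problem for general torsion theories. Zhang and Dai [ZD] disproved the conjecture. They proved Baer splitting for $D[\varepsilon]/(\varepsilon^2)$, where $D$ is a Dedekind domain that is not a field. They also proved it for countable rings satisfying the following two conditions.

- **(PE)** For every finitely presented module $M$, we have $\bigcap_{s\text{ regular}}sM=0$. Equivalently, $R\to\prod_sR/sR$ is a pure embedding.
- **(RC)** Every finitely generated ideal is a direct summand of an ideal containing a regular element.

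All these results are theorems of ZFC, in contrast with Shelah's independence theorem for the Whitehead problem [Sh]. The independence result in [EFS] concerns a weaker notion of Baer module.

### New results

Let $\mathbb P$ be the set of prime numbers. An *almost disjoint family* is an infinite family $\mathcal A$ of infinite subsets of $\mathbb P$ with pairwise finite intersections. Call a set *small* if it is covered by a finite set and finitely many members of $\mathcal A$. Write $C\perp\mathcal A$ if $C\cap A$ is finite for every $A\in\mathcal A$.

The family is *maximal* if there is no infinite $C\perp\mathcal A$. It is *nowhere maximal* if every subset of $\mathbb P$ that is not small contains an infinite $C\perp\mathcal A$. The least size of a maximal family is denoted $\mathfrak a$.

Let $\mathbb B$ be the Boolean algebra generated by $\mathcal A$ and the finite sets. Define
$$
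R_{\mathcal A}=\Big\{r\in\prod_{p\in\mathbb P}\mathbb Z_{(p)}\subseteq\mathbb Q^{\mathbb P}:\ r\text{ takes finitely many values, and its level sets lie in }\mathbb B\Big\}.
$$

**Theorem A.** *The ring $R_{\mathcal A}$ is a reduced semihereditary Bézout ring of cardinality $|\mathcal A|$ satisfying (PE) and (RC).*

1. *If $\mathcal A$ is maximal, then $R_{\mathcal A}$ has a simple nonprojective Baer module.*
2. *If $\mathcal A$ is nowhere maximal, then every Baer $R_{\mathcal A}$-module is projective.*

**Corollary B (undecidability).**

1. *The least cardinality of a ring $R_{\mathcal A}$ without Baer splitting is $\mathfrak a$. Thus "every $R_{\mathcal A}$ of cardinality $\aleph_1$ has Baer splitting" is false under CH and true under MA + ¬CH.*
2. *Every ring $R_{\mathcal A}$ has Baer splitting in a ccc forcing extension. The ring itself is unchanged, and GCH is preserved if it holds.*
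3. *There is a ring in $L$, definable without parameters, for which Baer splitting is independent of ZFC + GCH, provided ZFC is consistent.*

Consequently, ZFC cannot characterize Baer splitting by any property of rings that is invariant under ccc forcing. This excludes every finitary or infinitary first-order condition, even for semihereditary Bézout rings.

For Noetherian rings there is a complete answer. Their hereditary torsion classes correspond to the specialization-closed sets $Z\subseteq\operatorname{Spec}R$. Call $B$ *$Z$-Baer* if $\operatorname{Ext}^1_R(B,T)=0$ whenever $\operatorname{Supp}T\subseteq Z$. For $X\subseteq\operatorname{Max}R$, define the Nagata localization
$$
R\langle X\rangle=S_X^{-1}R[x],\qquad S_X=R[x]\setminus\bigcup_{\mathfrak m\in X}\mathfrak m[x].
$$

**Theorem C.** *Let $R$ be Noetherian, let $Z$ be specialization-closed, and put $X=Z\cap\operatorname{Max}R$. For every module $B$, the following are equivalent:*

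- *(a) $B$ is $Z$-Baer;*
- *(b) $B$ is $X$-Baer;*
- *(c) $B\otimes_RR\langle X\rangle$ is projective over $R\langle X\rangle$.*

*All $Z$-Baer modules are projective if and only if $R_{\mathfrak m}$ is a field for every maximal ideal $\mathfrak m\notin Z$. In particular, $R$ has Baer splitting if and only if, for every maximal ideal $\mathfrak m$, the ring $R_{\mathfrak m}$ is a field or has positive depth.*

For example, $R[x]$ has Baer splitting for every Noetherian ring $R$. A reduction to countably generated modules was known under a finiteness assumption on projective or injective dimensions [AHT, Theorem 1]. Theorem C allows infinite Krull dimension.

**Theorem D.** *Let $R$ be countable.*

1. *Condition (PE) alone implies Baer splitting.*
2. *If $Q(R)$ is von Neumann regular, for instance if $R$ is semihereditary, then $R$ has Baer splitting if and only if the ideal $\bigcap_{s\text{ regular}}sR$ has finite length.*

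By Theorem A, countability cannot be dropped from either part. We do not classify arbitrary countable rings.

## 2. A projectivity criterion

An *$\mathcal S$-filtration* of a module is a continuous well-ordered chain of submodules, from zero to the whole module, with successive factors in $\mathcal S$. We use the following known facts.

**(F1)** If $\operatorname{Ext}^1(-,T)$ vanishes on $\mathcal S$, it vanishes on all $\mathcal S$-filtered modules (Eklof's lemma, [GT, Lemma 6.2]). Every projective module is a direct sum of countably generated projective modules (Kaplansky).

**(F2)** A countably presented flat module is the direct limit of a sequence of finitely generated free modules $P_n$. It is projective if and only if the tower $(\operatorname{Hom}(P_n,R))_n$ is Mittag-Leffler [ABH, Propositions 3.1 and 2.5].

**(F3)** Shelah's singular compactness theorem [GT, Theorem 7.29]. Let $\mathcal S$ be a set of countably presented modules, and let the minimal number of generators of $M$ be a singular cardinal $\kappa$. Suppose that, for every regular uncountable $\lambda<\kappa$, there is a family of $<\lambda$-generated $\mathcal S$-filtered submodules of $M$ such that:

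- it contains $0$ and is closed under unions of well-ordered chains of length $<\lambda$;
- every subset of $M$ of size $<\lambda$ lies in one of its members.

Then $M$ is $\mathcal S$-filtered.

**(F4)** Over a Noetherian ring of finite Krull dimension, flat modules have finite projective dimension ([Je], [RG, II.3.2]).

We also use the following observation.

**Thinning.** Let $(B_i)_{i<\kappa}$ be a continuous chain, with $\kappa$ regular and uncountable. Consider a property of the quotients $B_j/B_i$ that is preserved when $j$ decreases. After restricting to a closed unbounded set (club) containing $0$ and reindexing, we may assume that if $B_{i+1}/B_i$ has the property, then so does $B_j/B_i$ for every $j>i$. Indeed, choose a witness $j(i)$ to failure whenever one exists, and keep the ordinals closed under $i\mapsto j(i)$.

Call a set $\mathcal I$ of ideals *separating* if $\bigcap_{I\in\mathcal I}IM=0$ for every finitely presented $M$. Taking $M$ to be the cokernel of a matrix gives:

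$(*)$ A finite linear system over $R$ that is solvable modulo every $I\in\mathcal I$ is solvable over $R$.

**Lemma 2.1.** *Let $C=\varinjlim(P_0\to P_1\to\cdots)$, with $P_0$ finitely generated and structure maps $u_{nm}:P_n\to P_m$ and $u_n:P_n\to C$. Given maps $q_m:P_m\to T_m$, define*
$$
\delta:C\to\prod_mT_m\Big/\bigoplus_mT_m,\qquad \delta(u_nx)=\big[(q_mu_{nm}x)_{m\ge n}\big].
$$
*Suppose that $\delta$ extends to a module $B\supseteq C$ with $\operatorname{Ext}^1(B,\bigoplus T_m)=0$. Then $q_mu_{0m}$ factors through $u_0:P_0\to B$ for all large $m$.*

*Proof.* Lift the extension to $(g_m):B\to\prod T_m$. For large $m$, the maps $g_mu_0$ and $q_mu_{0m}$ agree on a finite generating set of $P_0$. ∎

Let $\mathcal C$ be the class of cokernels of injective maps between countably generated free modules. By (F2) and the telescope resolution of a direct limit, it contains all countably presented flat modules. By (F1), $\mathcal C$-filtered modules have projective dimension at most one.

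The next proposition adapts the methods of [EFS] and [ABH]. In each application, the main task will be to construct the filtration it requires.

**Proposition 2.2.** *Let $\mathcal I$ be separating, and let $\mathcal T$ be the class of direct sums of modules $R/I$ with $I\in\mathcal I$. A $\mathcal C$-filtered module $B$ with $\operatorname{Ext}^1(B,\mathcal T)=0$ is projective.*

*Proof.* Let the factors be $C_\alpha=\operatorname{coker}(d_\alpha:K_\alpha\hookrightarrow F_\alpha)$ for $\alpha<\tau$. The horseshoe construction gives a resolution
$$
0\to K=\bigoplus K_\alpha\xrightarrow{d}F=\bigoplus F_\alpha\to B\to0
$$
with $d(K_\alpha)\subseteq\bigoplus_{\beta\le\alpha}F_\beta$ and diagonal entries $d_\alpha$. We induct on $\kappa=|\tau|$.

*Countable case.* For $I\in\mathcal I$, the map $K\to K/IK$ extends along $d$. Thus $d\otimes R/I$ is split injective. For finitely presented $M$, it follows that
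$$
\ker(d\otimes M)\subseteq\bigcap_I I(K\otimes M)=0.
$$
So $d$ is pure and $B$ is flat. Write $B=\varinjlim P_n$ as in (F2).

It suffices to find, for each $n$, an $m\geq n$ such that $u_{nm}$ factors through $u_{nk}$ for all $k\ge m$. Suppose this fails, and reindex so that $n=0$. For each $m$ choose a witness $k(m)$. By $(*)$ there is $I_m\in\mathcal I$ such that $P_0\to T_m:=P_m/I_mP_m$ does not factor through $u_{0,k(m)}$. Then it does not factor through $u_0$ either. This contradicts Lemma 2.1.

*Preparation for uncountable $\kappa$.* For $Y\subseteq\tau$, let $K_Y$ and $F_Y$ be the partial sums, and let $d_Y:K_Y\to F_Y$ be the corresponding block of $d$. By triangularity, $d_Y$ is injective, and its cokernel $B_Y$ is filtered by the $C_\alpha$ with $\alpha\in Y$.

Call $Y$ *closed* if $d(K_Y)\subseteq F_Y$. Unions of closed sets are closed, and each index lies in a countable closed set. For closed $Y\subseteq Y'$, the snake lemma gives
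$$
0\to B_Y\to B_{Y'}\to B_{Y'\setminus Y}\to0.
$$
Thus $B_Y$ is a submodule of $B$ with $\operatorname{pd}(B/B_Y)\le1$, and so $\operatorname{Ext}^1(B_Y,\mathcal T)=0$. By induction, $B_Y$ is projective when $Y$ is closed and $|Y|<\kappa$. We may therefore assume that $B$ needs $\kappa$ generators.

*Singular case.* Apply (F3) to the families $\{B_Y:Y\text{ closed},\ |Y|<\lambda\}$, with $\mathcal S$ the countably generated projective modules.

*Regular case.* Write $\tau$ as the union of a continuous chain $(Y_i)_{i<\kappa}$ of closed sets of size $<\kappa$, with $Y_0=\emptyset$. Thin the chain $(B_{Y_i})$ for the property $\operatorname{Ext}^1(-,\mathcal T)=0$. This is allowed because all its quotients have projective dimension at most one.

Put $\Delta_i=Y_{i+1}\setminus Y_i$, and call $i$ *bad* if $\operatorname{Ext}^1(B_{\Delta_i},\mathcal T)\neq0$. For bad $i$, choose $T_i\in\mathcal T$ and $h_i:K_{\Delta_i}\to T_i$ not factoring through $d_{\Delta_i}$. For other $i$, take $T_i=0$.

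By hypothesis, $\bigoplus h_i:K\to\bigoplus T_i$ equals $gd$ for some $g:F\to\bigoplus T_i$. On a club of indices $i$, including $0$, we have $g(F_{Y_i})\subseteq\bigoplus_{j<i}T_j$. For these indices,
$$
h_i=(\mathrm{pr}_i\,g|_{F_{\Delta_i}})\,d_{\Delta_i},
$$
so $i$ is not bad. By thinning and induction, the successive factors along this club are projective. Hence $B$ is projective. ∎

**Lemma 2.3.** *If $Q(R)$ is von Neumann regular and $\bigcap_{s\text{ regular}}sR=0$, then $R$ satisfies (PE).*

*Proof.* Let $M$ be finitely presented. Then $M\otimes Q(R)$ is projective. Clearing denominators gives maps $\alpha:M\to R^n$ and $\beta:R^n\to M$ with $\beta\alpha=t\cdot\mathrm{id}$ for some regular $t$. If $z\in\bigcap_ssM$, then $\alpha z=0$. Write $z=tw$. Then $\alpha w=0$, so $z=\beta\alpha w=0$. ∎

## 3. Undecidability

Fix $\mathcal A$ and put $R=R_{\mathcal A}$. Write $e_U$ for the characteristic function of $U\in\mathbb B$, and $e_p=e_{\{p\}}$. The Stone space of $\mathbb B$ is the one-point compactification of the classical Mrówka–Isbell space of $\mathcal A$. The infinite sets $C\perp\mathcal A$ are the sequences of primes converging to its point at infinity.

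### 3.1. The ring

Let $r\in R$. The function sending $p$ to the reduced denominator of $r(p)$ is a unit of $R$. So $r$ is a unit times an integer-valued function, and taking pointwise greatest common divisors shows that $R$ is Bézout.

If $e$ is the characteristic function of the support of $r$, then
$$
\operatorname{Ann}(r)=(1-e)R,\qquad ne\in rR\ \text{ for some integer }n>0.\tag{1}
$$
Thus $rR\cong eR$, and $R$ is semihereditary. The ideal $rR\oplus(1-e)R$ contains $n$, which gives (RC).

The regular elements are exactly the divisors in $R$ of positive integers. Hence a module is torsion if and only if it is torsion as an abelian group. Moreover, $Q(R)$ is the ring of all rational $\mathbb B$-step functions, which is von Neumann regular. Since $\bigcap_{n>0}nR=0$, Lemma 2.3 gives (PE). Clearly $R$ is reduced and $|R|=|\mathcal A|$.

We need four further facts.

**(i)** Every torsion module satisfies $T=\bigoplus_pe_pT$. Indeed, if $F$ is the set of prime divisors of $n$, then $1-e_F\in nR$.

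**(ii)** Torsion-free modules are flat: by (1), $rb=0$ implies $eb=0$, so $rR\otimes B\to B$ is injective. Baer modules are torsion-free: writing $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$, we have
$$
\operatorname{Tor}_1(B,R/nR)^+\cong\operatorname{Ext}^1(B,(R/nR)^+)=0.
$$

**(iii)** If $U\in\mathbb B$ is small, then $e_UR$ is countable. Indeed, each member of $\mathbb B$ meets each $A\in\mathcal A$ in a finite or cofinite subset of $A$.

**(iv)** For $U\in\mathbb B$, exactly one of $U$ and its complement is small. So each $r\in R$ takes a constant value $r_\infty$ outside a small set. The map $r\mapsto r_\infty$ is a surjection onto $\mathbb Q$ with kernel
$$
\mathfrak m=\bigcup_{U\in\mathbb B\text{ small}}e_UR.
$$
The field $k=R/\mathfrak m$ is flat over $R$, since $\mathfrak m$ is generated by idempotents. Consequently, every $k$-vector space is an injective $R$-module.

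### 3.2. Proof of Theorem A(1)

Let $\mathcal A$ be maximal, let $T$ be torsion, and let $h:\mathfrak m\to T$ be a homomorphism. Put $D=\{p:h(e_p)\ne0\}$. For $p\in A\in\mathcal A$ we have $h(e_p)=e_ph(e_A)$, so $D\cap A$ is finite by (i). By maximality, $D$ is finite.

Put $t=\sum_ph(e_p)$. For $r\in\mathfrak m$ and every $p$,
$$
e_ph(r)=rh(e_p)=e_prt.
$$
By (i), $h(r)=rt$. Thus $h$ extends to $R$, and $k$ is Baer.

The proper ideal $\mathfrak m$ contains every $e_p$, so it is not generated by an idempotent. Hence $k$ is not projective. ∎

### 3.3. Proof of Theorem A(2)

Assume that $\mathcal A$ is nowhere maximal. We do not know in advance that Baer modules have projective dimension at most one, or that they have many Baer submodules. We therefore use a weaker property that passes to all submodules.

Let $\mathcal W$ be the class of torsion-free modules $B$ satisfying:

> **(L)** If $\pi:M\to N$ is surjective with torsion kernel and $\mathfrak mN=0$, then every map $B\to N$ lifts to $M$.

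Every Baer module lies in $\mathcal W$. By (iv), each such $N$ is injective, so $\mathcal W$ is closed under submodules.

**Lemma 3.1.** *Every countably generated module in $\mathcal W$ belongs to $\mathcal C$.*

*Proof.* By (ii), it suffices to prove countable presentation. The union of a countable chain of countably presented modules is countably presented. So we may assume that $B\in\mathcal W$ is finitely generated.

Choose $b_1,\dots,b_n\in B$ lifting a basis of $B/\mathfrak mB$, and put
$$
D=\{p:e_pb_1,\dots,e_pb_n\text{ are linearly dependent over }\mathbb Z\}.
$$
We claim that $D$ is small. Otherwise choose an infinite $C\subseteq D$ with $C\perp\mathcal A$, and let
$$
I=\{r\in R:r(p)\in p\mathbb Z_{(p)}\text{ for all }p\in C\}.
$$
Each $r\in R$ equals $r_\infty$ at all but finitely many points of $C$. It follows that $I\subseteq\mathfrak m$ and that $\mathfrak m/I$ is torsion.

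By (L), the map $B\to k^n$ sending the $b_i$ to the standard basis lifts to $g:B\to(R/I)^n$. Each $g(b_i)$ differs from the $i$th standard vector by a torsion element. By (i), for all but finitely many $p\in C$, the elements $g(e_pb_i)$ form a basis of $e_p(R/I)^n=\mathbb F_p^n$.

On the other hand, $p\in D$ and $B$ is torsion-free. So there is a relation $\sum a_ie_pb_i=0$ with integers $a_i$ not all divisible by $p$. Applying $g$ gives a contradiction. This proves the claim.

The finitely generated module $H=B/\sum Rb_i$ satisfies $H=\mathfrak mH$. Hence there is a small $U\in\mathbb B$ containing $D$ with $(1-e_U)H=0$. The map
$$
((1-e_U)R)^n\to(1-e_U)B,\qquad(r_i)\mapsto\sum r_ib_i,
$$
is then surjective. It is also injective: multiply a relation by $e_p$ for $p\notin U$, clear denominators, and use $p\notin D$.

Finally, $e_UB$ is finitely generated over the countable direct factor $e_UR$, so it is countably presented. Therefore $B=e_UB\oplus(1-e_U)B$ is countably presented. ∎

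**Lemma 3.2.** *Every module in $\mathcal W$ is $\mathcal C$-filtered.*

*Proof.* Induct on the minimal number $\kappa$ of generators of $B\in\mathcal W$. The countable case is Lemma 3.1. For singular $\kappa$, apply (F3) to the families of all $<\lambda$-generated submodules.

Let $\kappa$ be regular and uncountable. Suppose $H\subseteq B$ is $\lambda$-generated, with $\lambda$ infinite, and let
$$
H^*=\{b\in B:nb\in H\text{ for some }n>0\}.
$$
Then $H^*$ is also $\lambda$-generated. Indeed, (i) gives $H^*=H+\sum_pe_pH^*$. Each $e_pH^*$ embeds in $\mathbb Q\otimes e_pH$, which has size at most $\lambda$ because $e_pR$ is countable.

Consequently $B$ is the union of a continuous chain $(B_i)_{i<\kappa}$ of $<\kappa$-generated submodules, with $B_0=0$ and every $B/B_i$ torsion-free. Thin this chain for membership in $\mathcal W$.

Call $i$ *bad* if $B_{i+1}/B_i\notin\mathcal W$. For bad $i$, choose $\pi_i:M_i\to N_i$ as in (L) and a map $f_i:B_{i+1}/B_i\to N_i$ that does not lift. For other $i$, put $M_i=N_i=0$.

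We construct $f:B\to\bigoplus_iN_i$ recursively, with $f(B_i)\subseteq\bigoplus_{j<i}N_j$. At limits take unions. At a successor, the $k$-vector space $\bigoplus_{j<i}N_j$ is injective over $R$. Extend $f|_{B_i}$ to a map from $B_{i+1}$ into it, and add the composite
$$
B_{i+1}\to B_{i+1}/B_i\xrightarrow{f_i}N_i.
$$

The map $\bigoplus\pi_i$ is again of the kind allowed in (L). So $f$ lifts to $g:B\to\bigoplus M_i$. On a club of indices, including $0$, we have $g(B_i)\subseteq\bigoplus_{j<i}M_j$. For such $i$, the map $\mathrm{pr}_i\,g$ induces a lift of $f_i$, so $i$ is not bad.

By thinning, the successive factors along this club lie in $\mathcal W$. They are $<\kappa$-generated, hence $\mathcal C$-filtered by induction. Concatenating their filtrations proves the lemma. ∎

Every Baer module is therefore $\mathcal C$-filtered. Since $R$ satisfies (PE), Proposition 2.2 applies with $\mathcal I=\{sR:s\text{ regular}\}$. This proves Theorem A(2). ∎

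### 3.4. Proof of Corollary B

Suppose $D$ is not small and meets only finitely many members of $\mathcal A$ in infinite sets. Removing those members leaves an infinite $C\subseteq D$ with $C\perp\mathcal A$. To check nowhere maximality, we therefore need only consider sets $D$ having infinite intersection with infinitely many members of $\mathcal A$.

(1) If $|\mathcal A|<\mathfrak a$, the infinite traces $A\cap D$ cannot form a maximal almost disjoint family on $D$. Thus $\mathcal A$ is nowhere maximal, and Theorem A(2) applies. A maximal family of size $\mathfrak a$ gives a counterexample by Theorem A(1). Finally, $\aleph_1\le\mathfrak a\le2^{\aleph_0}$, and MA implies $\mathfrak a=2^{\aleph_0}$ [Bl].

(2) Use the finite-support iteration of Hechler forcing of length $\omega_1$. It is ccc and preserves GCH. Every real appears in an intermediate model, and the next step adds a function eventually dominating all functions $\omega\to\omega$ of that model (see [Bl]).

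We follow the usual proof of $\mathfrak b\le\mathfrak a$. Given $D$ in the final model, work in an intermediate model containing $D$. Choose distinct $A_n\in\mathcal A$ meeting $D$ in infinite sets. For $A\in\mathcal A$, put $f_A(n)=\max(A\cap A_n)$, with value $0$ if $A=A_n$ or the intersection is empty.

In the final model, let $g$ eventually dominate every $f_A$. Choose increasing $c_n\in D\cap A_n$ with $c_n>g(n)$. Then $\{c_n:n<\omega\}\perp\mathcal A$. Thus $\mathcal A$ is nowhere maximal in the extension.

Each element of $R_{\mathcal A}$ is specified by finitely many members of $\mathcal A$, primes and rationals. So the ring is unchanged. Theorem A(2), applied in the extension, gives Baer splitting for all modules of the extension.

(3) Let $\mathcal A_0$ be the $<_L$-least family that is maximal almost disjoint in $L$. Baer splitting for $R_{\mathcal A_0}$ fails in $L$ and holds in the extension of $L$ given by (2). Both models satisfy GCH, and the definition gives the same ring in both. ∎

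## 4. Noetherian rings

Throughout this section, $R$ is Noetherian.

**Lemma 4.1.** *Every module of projective dimension at most one is $\mathcal C$-filtered.*

*Proof.* This is standard, and we recall the argument. By Eilenberg's trick, write the module as $F/K$ with $F$ and $K$ free, and fix bases. Consider pairs $(K',F')$ of summands spanned by subsets of these bases, with $K'=K\cap F'$.

Enlarge $F'$ to $F''$ by countably many basis elements. Then $(K\cap F'')/K'$ embeds in $F''/F'$, so it is countably generated. Enlarge $K'$ by countably many basis elements to contain $K\cap F''$, and then enlarge $F''$ countably to contain the result. Repeating this $\omega$ times gives another such pair.

Transfinite iteration gives a filtration by the modules $F'/K'$ with factors in $\mathcal C$. ∎

The next lemma is a simultaneous version of the Kaplansky dévissage used in [RG, II.3.1].

**Lemma 4.2.** *Let $(R_d)_{d<\omega}$ be flat $R$-algebras, and suppose each $B\otimes R_d$ is projective over $R_d$. Then $B$ is filtered by countably generated modules $C$ for which each $C\otimes R_d$ is projective.*

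*Proof.* Decompose each $B\otimes R_d$ into countably generated summands. Call $H\subseteq B$ *adapted* if, for every $d$, the submodule $H\otimes R_d$ is a partial sum of this decomposition. Sums of adapted submodules are adapted.

Given $b\in B$, construct countable sets $\{b\}=S_0\subseteq S_1\subseteq\cdots$ in $B$ as follows. For every $d$, require the $R_d$-span of $S_{n+1}\otimes1$ to contain each summand in which an element of $S_n\otimes1$ has a nonzero component. Then $\bigcup S_n$ generates an adapted submodule containing $b$. Adding these submodules one at a time gives the filtration. ∎

**Lemma 4.3.** *The ring $R'=R\langle X\rangle$ is Noetherian and flat over $R$. Its maximal ideals are the $\mathfrak mR'$ with $\mathfrak m\in X$, and $\operatorname{ht}\mathfrak mR'=\operatorname{ht}\mathfrak m$. If $B$ is $X$-Baer, then $B\otimes R'$ is $\operatorname{Max}R'$-Baer.*

*Proof.* Suppose the ideal $(f_1,\dots,f_r)$ of $R[x]$ lies in $\bigcup_{\mathfrak m\in X}\mathfrak m[x]$. Choose exponents $n_i$ so that the polynomials $x^{n_i}f_i$ involve disjoint sets of monomials. Their sum lies in some $\mathfrak m[x]$, and hence so does every $f_i$. This identifies the maximal ideals. The equality $\operatorname{ht}\mathfrak m[x]=\operatorname{ht}\mathfrak m$ is standard.

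If an $R'$-module $T$ is supported on maximal ideals, each of its elements is killed by a product of members of $X$. By flatness,
$$
\operatorname{Ext}^1_{R'}(B\otimes R',T)\cong\operatorname{Ext}^1_R(B,T)=0.\qquad∎
$$

**Proposition 4.4.** *Every $\operatorname{Max}R$-Baer module $B$ is projective.*

*Proof.* By Krull's intersection theorem, the powers of maximal ideals form a separating set. By Proposition 2.2, it suffices to show that $B$ is $\mathcal C$-filtered.

*Step 1: flatness and syzygies.* Let $E$ be the injective hull of a simple module and $I$ an ideal. Then $\operatorname{Hom}(R/I,E)$ is supported on $\operatorname{Max}R$, so
$$
\operatorname{Hom}(\operatorname{Tor}_1(B,R/I),E)\cong\operatorname{Ext}^1(B,\operatorname{Hom}(R/I,E))=0.
$$
Thus $B$ is flat.

Modules supported on $\operatorname{Max}R$ are closed under injective hulls and quotients. Dimension shifting gives $\operatorname{Ext}^2(B,T)=0$ for all such $T$. Hence a first syzygy of $B$ is again $\operatorname{Max}R$-Baer.

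*Step 2: finite Krull dimension.* In this case $\operatorname{pd}B<\infty$ by (F4), and we induct on $\operatorname{pd}B$. If it is positive, a first syzygy is projective by induction. So $\operatorname{pd}B\le1$. Lemma 4.1 and Proposition 2.2 show that $B$ is projective.

*Step 3: the general case.* Let $X_d$ be the set of maximal ideals of height at most $d$, and put $R_d=R\langle X_d\rangle$. By Lemma 4.3 and Step 2, every $B\otimes R_d$ is projective.

Let $C$ be a factor of the filtration from Lemma 4.2. Each maximal ideal $\mathfrak m$ belongs to some $X_d$, and $R_{\mathfrak m}\to(R_d)_{\mathfrak mR_d}$ is faithfully flat. Hence $C_{\mathfrak m}$ is flat for every $\mathfrak m$. So $C$ is flat, and it is countably presented because $R$ is Noetherian. Thus $C\in\mathcal C$. ∎

### Proof of Theorem C

The implication (a)⇒(b) is trivial. Lemma 4.3 and Proposition 4.4 give (b)⇒(c).

(c)⇒(a). Write $M'=M\otimes R'$, where $R'=R\langle X\rangle$. This functor is exact. It is faithful on modules supported in $Z$, since each nonzero such module has a member of $X$ in its support.

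By Lemma 4.2 and (F1), we may assume that $B=\bigcup_{n<\omega}P_n$ is an increasing union of finitely generated submodules. Let $\operatorname{Supp}T\subseteq Z$. The modules $\operatorname{Ext}^i_R(P_n,T)$ are supported in $Z$, and
$$
\operatorname{Ext}^i_R(P_n,T)'\cong\operatorname{Ext}^i_{R'}(P_n',T').
$$

Fix $n$. Since $B'$ is projective, the dual basis lemma gives $m\ge n$ and a map $B'\to P_m'$ restricting to the inclusion on $P_n'$. Thus, for $l\ge m$, each of the inclusions $P_n'\to P_l'$ and $P_n'\to B'$ factors through the other. Consequently the image of
$$
\operatorname{Ext}^i_{R'}(P_l',T')\to\operatorname{Ext}^i_{R'}(P_n',T')
$$
equals the image of $\operatorname{Ext}^i_{R'}(B',T')$. It is independent of $l\geq m$ for $i=0$, and it is zero for $i=1$.

By exactness and faithfulness, the same two statements hold over $R$. So both outer terms vanish in the Milnor sequence
$$
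0\to{\varprojlim}^1\operatorname{Hom}(P_n,T)\to\operatorname{Ext}^1(B,T)\to\varprojlim\operatorname{Ext}^1(P_n,T)\to0.
$$
This proves (a).

Now let $\mathfrak m\notin Z$ be maximal. Then $(R/\mathfrak m)'=0$, so $R/\mathfrak m$ is $Z$-Baer. If it is projective, then $R_{\mathfrak m}$ is a field.

Conversely, suppose $R_{\mathfrak m}$ is a field for every maximal $\mathfrak m\notin Z$. These ideals are also minimal primes, so they form a finite set of isolated points of $\operatorname{Spec}R$. Thus $R=R_0\times R_1$, where $R_0$ is a finite product of fields and $\operatorname{Max}R_1\subseteq Z$. Proposition 4.4 applied to $R_1$ shows that every $Z$-Baer module is projective.

Finally, ordinary torsion corresponds to the set $Z$ of primes containing a regular element. By prime avoidance, a maximal ideal $\mathfrak m$ lies outside this set exactly when it is associated to $R$. This is equivalent to $\operatorname{depth}R_{\mathfrak m}=0$. ∎

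## 5. Countable rings

### Proof of Theorem D(1)

Since $R$ is countable, every countable subset of a module lies in a countable pure submodule. So a Baer module $B$ has a filtration $(B_\alpha)$ by pure submodules with countable factors, and $B_1$ can be chosen to contain any given countable set. If $B$ is flat, these factors are flat and countably presented, and Proposition 2.2 finishes the proof. It remains to prove flatness.

We first recall why any map
$$
\delta:B_1\to W=\prod_{m<\omega}T_m\Big/\bigoplus_{m<\omega}T_m
$$
extends to $B$. Extending from $B_\alpha$ to $B_{\alpha+1}$ amounts to solving a countable linear system in $W$. By purity, every finite subsystem is solvable. Fix representatives of the constants. There are $m_1<m_2<\cdots$ such that the first $n$ equations are solvable in $T_m$ for all $m\ge m_n$. Using such a solution for $m_n\le m<m_{n+1}$ solves the entire system in $W$. At limit ordinals take unions.

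By Lazard's criterion, it suffices to show that every map $u_0:P_0\to B$ with $P_0$ finitely presented factors through a finitely generated free module. Suppose that $u_0$ does not. Choose $B_1$ to contain its image, and write
$$
B_1=\varinjlim(P_0\to P_1\to\cdots)
$$
with all $P_m$ finitely presented. Choose surjections $F_m\to P_m$ from finitely generated free modules. No $u_{0m}$ lifts to $F_m$.

The existence of such a lift is expressed by a finite linear system. If matrices $G$ and $G_m$ present $P_0$ and $P_m$, and $U_m$ represents $u_{0m}$, the system is $(U_m+G_mH)G=0$ in the unknown matrix $H$. By (PE) and $(*)$, there is a regular $s_m$ such that
$$
P_0\to T_m:=P_m/s_mP_m
$$
does not lift to $F_m/s_mF_m$.

By Lemma 2.1 and the extension property above, this map factors through $B$ for large $m$. But every map $B\to T_m$ lifts to $F_m/s_mF_m$, because the kernel of $F_m/s_mF_m\to T_m$ is torsion. This contradiction proves flatness. ∎

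### Proof of Theorem D(2)

Put $N=\bigcap_{s\text{ regular}}sR$, and let $a\in N$. Since $Q(R)$ is von Neumann regular, $R$ is reduced, and there is $b\in R$ with $ab=0$ and $a+b$ regular. Write $a=(a+b)^2r$. Then $a^2=a^3r$, and reducedness gives $a=a^2r$. So $aR$ is generated by the idempotent $ar\in N$.

The ideal $N$ annihilates every torsion module $T$. Every ideal $J\subseteq N$ is generated by idempotents, so $\operatorname{Hom}(J,T)=0$. Hence $R/J$ is Baer. If $R$ has Baer splitting, every such $J$ is a direct summand of $R$. Then $N$ is cyclic and semisimple, and so has finite length.

Conversely, suppose $N$ has finite length. Then $N=eR$ for an idempotent $e$, and $eR$ is a finite product of fields. The other factor $(1-e)R$ satisfies (PE) by Lemma 2.3, so it has Baer splitting by part (1). The two components of a Baer $R$-module are Baer over the respective factors, and hence are projective. ∎
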